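\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Propagation of singularities for perturbed quartic oscillators, and Yajima's conjecture for regular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yajima proved that the fundamental solution of a one dimensional Schr\"odinger equation with a superquadratic potential is nowhere smooth, and conjectured the same in higher dimensions. We study this question for $H=-\frac12\triangle+\frac14|x|^4+U(x)$ on $\re^d$, $d\geq2$, where singularities are transported by a Hamilton flow on $T^*S^{d-1}$. We show that the fundamental solution is nowhere bounded if $U$ is any symbol of order $2$. On the other hand, it is $C^\infty$ on an open set for an explicit $U$ which is a symbol of every order greater than $2$. Hence the conjecture fails in every dimension $d\geq2$, even for real analytic potentials which are elliptic symbols and convex at infinity.
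\end{abstract}

\section{Introduction}

Let $d\geq2$. We consider the perturbed quartic oscillator
\[
H=-\frac12\triangle+V(x),\qquad V(x)=\frac14|x|^4+U(x),\qquad\text{on }L^2(\re^d).
\]
We write $U\in S^m$ if $|\pa_x^\alpha U(x)|\leq C_\alpha\jap{x}^{m-|\alpha|}$ for every multi-index $\alpha$, and we always suppose:

\begin{ass}
$U$ is real valued, and $U\in S^{2+\delta}$ for every $\delta>0$.
\end{ass}

Then $H$ is essentially self-adjoint on $C_0^\infty(\re^d)$. The \emph{fundamental solution} $E(t,x,y)$ is the distribution kernel of $e^{-itH}$.

For subquadratic potentials the fundamental solution is smooth when $t\neq0$ \cite{Ya}, and singularities of solutions are described by the high energy classical flow. For example, Horie and Nakamura \cite{HN} showed that a potential which is homogeneous of order $1$ shifts them, and that one of order $\beta\in(1,3/2)$ disperses them. In a superquadratic potential a fast particle comes back after a very short time, and the picture changes. Yajima \cite{Ya} proved in one dimension, under convexity and regularity conditions, that $E$ is nowhere $C^1$ if $V\geq C\jap{x}^{2+\delta}$. The expectation that $E$ is nowhere smooth also in higher dimensions is known as Yajima's conjecture (see \cite{KR}, \cite{KNT}).

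Our purpose is to show that the conjecture is false in the standard class of regular potentials, and to find the exact order of perturbation at which it breaks down for the quartic oscillator. We begin with the positive result, which needs no symmetry.

\begin{thm}\label{thm1}
Suppose $U\in S^2$. Then there is no nonempty open subset of $\re\times\re^d\times\re^d$ on which $E$ is a bounded function.
\end{thm}

We now write $x=(x_1,x')\in\re\times\re^{d-1}$, fix any $\kappa>0$, and set
\begin{equation}\label{eq-U}
U(x)=\kappa\jap{x}\biggl(|x'|^2+\frac{\jap{x}^2}{\log^8(2+|x|^2)}\biggr)^{1/2}.
\end{equation}
This is a smoothed version of $\kappa|x||x'|$. It satisfies $|\nabla U|\leq C\jap{x}$, and higher derivatives lose only powers of the logarithm, so that Assumption~A holds. Our main result is the following.

\begin{thm}\label{thm2}
Let $U$ be given by \eqref{eq-U}. Then there is $c>0$ such that $E$ is $C^\infty$ on the open set
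\begin{equation}\label{eq-set}
\bigl\{(t,x,y)\bigm| 0<|t|<c,\ \ |x|<c|t|,\ \ |t|+|y'|<c\,t^2|y_1|\bigr\}.
\end{equation}
\end{thm}

Since the Hessian of $U$ is $O(\jap{x}^\delta)$, we obtain:

\begin{cor}\label{cor3}
For every $d\geq2$ there is a real analytic potential $V$ on $\re^d$, strictly convex outside a compact set and satisfying
\begin{equation}\label{eq-YZ}
V(x)\geq C^{-1}\jap{x}^4,\qquad |\pa_x^\alpha V(x)|\leq C_\alpha\jap{x}^{4-|\alpha|}\quad\text{for all }\alpha,
\end{equation}
whose fundamental solution is smooth on a nonempty open set. Moreover, for $m<4$, the conjecture holds for all potentials $\frac14|x|^4+U$ with real $U\in S^m$ if and only if $m\leq2$.
\end{cor}

\begin{rem}
The point of Corollary~\ref{cor3} is the regularity of $V$. Condition \eqref{eq-YZ} is the one under which superquadratic potentials are usually studied \cite{YZ}, and $V$ is an arbitrarily small lower order perturbation of a radial polynomial. We treat only quartic growth, and we do not claim that $E$ is smooth outside the set \eqref{eq-set}.
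\end{rem}

Both theorems come from one classical mechanism. A fast particle which meets a bounded set oscillates close to a line, and this line precesses. For quartic growth the precession takes a time independent of the energy, and it follows a pendulum equation on $S^{d-1}$ whose potential is an average of $-U$. There is always a trajectory of the pendulum leading in time $t$ from a line through $y$ to a line through $x$. If $U\in S^2$, it carries a singularity. For \eqref{eq-U} and $(t,x,y)$ in \eqref{eq-set}, every such trajectory must wait near the $x_1$-axis. This is an unstable equilibrium, with Lyapunov exponent of order $(\log\lambda)^2$ at energy $\lambda$. A wave can wait there only with amplitude $O(\lambda^{-\infty})$.

\smallskip
Wave front sets of solutions were characterized for perturbations of the free Hamiltonian by Hassell, Wunsch \cite{HW}, Nakamura \cite{Na} and Horie, Nakamura \cite{HN}; see Fujii, Ito \cite{FI} for space-time singularities. For perturbed harmonic oscillators we refer to Zelditch \cite{Ze}, Doi \cite{Do} and Ito, Tagawa \cite{IT}. For superquadratic potentials in higher dimensions, the closest work we know is by Kato, Nakahashi and Tadano \cite{KNT}, who proved that $E$ is not of class $C^1$ for a class of spherically symmetric potentials.

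We use several known ideas. Averaging over periodic orbits goes back to Weinstein \cite{We}, and it was applied to long time Schr\"odinger dynamics by Maci\`a and Rivi\`ere \cite{MR}. Our escape function is of the type used by G\'erard and Sj\"ostrand \cite{GS}. Step~3 of Section~4 adapts an argument of Dyatlov \cite{Dy}, which combines a defining function of the unstable manifold with the uncertainty principle.

\smallskip
The classical flow is analyzed in Section~2. We quantize it and prove Theorem~\ref{thm1} in Section~3, and Section~4 contains the proof of Theorem~\ref{thm2}.

\smallskip
Our notation is as follows. $\jap{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|$ is the $L^2$-norm, and $H_p$ is the Hamilton vector field of $p$. We write $a\wedge b$ for the matrix $(a_jb_k-a_kb_j)$, normed so that $|a\wedge b|=|a||b|$ if $a\perp b$. Most objects depend on a small parameter $\e>0$, while the constants $C$ and $c_j$ do not. $A\asymp B$ means $C^{-1}B\leq A\leq CB$. We use $A\lesssim B$ in the following weak sense: $A\leq C_\delta\e^{-\delta}B$ \emph{for every} $\delta>0$.

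\section{Classical mechanics and the precession at high energy}

We measure positions in units of $\e^{-1}$ and momenta in units of $\e^{-2}$. The Hamiltonian becomes $\e^{-4}p$, where
\[
p(x,\xi)=\tfrac12|\xi|^2+\tfrac14|x|^4+\e^2U_\e(x),\qquad U_\e(x)=\e^2U(x/\e).
\]
On bounded sets we have $|\pa^\alpha U_\e|\lesssim(\e+|x|)^{2-|\alpha|}$. The derivative along the flow, with respect to the original time, is
\[
\cD=\pa_t+\e^{-1}H_p .
\]
The rescaled angular momentum $L=\e^{-1}x\wedge\xi$ satisfies
\begin{equation}\label{eq-L}
\cD L=\nabla U_\e\wedge x .
\end{equation}

For $(X,P)\in\re^2\setminus\{0\}$, $\om\in S^{d-1}$ and $v\perp\om$, we set
\begin{equation}\label{eq-coord}
x=X\om+\e\frac{P}{2q}v,\qquad \xi=P\om-\e\frac{X^3}{4q}v,\qquad\text{where } q=\frac{P^2}2+\frac{X^4}4 .
\end{equation}
As a map of $(X,P,\om,\e v)$ this is independent of $\e$. It sends $\{v=0\}$ two-to-one onto $\{x\wedge\xi=0\}\setminus\{0\}$. Its differential is invertible there, because $X\cdot X^3/4q+P\cdot P/2q=1$. Hence, for small $\e$, $(X,P,\om,v)$ are coordinates on any set $\{C^{-1}\leq p\leq C,\ |L|\leq C\}$, up to the simultaneous change of all four signs. We work on such sets, where $L=v\wedge\om$ and $p=q+o(1)$.

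For $j=0,1,2$, let $\cA^j$ be the algebra of functions $b$ such that
\[
|\pa_{X,P}^\alpha\pa_{\om,v}^\beta b|\lesssim\e^{-(|\alpha|-j)_+}\quad\text{for all }\alpha,\beta.
\]
We note that $b\in\cA^0$ implies $|\pa_{x,\xi}^\alpha b|\lesssim\e^{-|\alpha|}$. In \eqref{eq-coord} we have $\e+|x|\asymp\e+|X|$, and derivatives of $x$ in $(\om,v)$ are $O(\e+|X|)$. The chain rule therefore shows, for $j=1,2$, that if $|\pa^\alpha g|\lesssim(\e+|x|)^{j-|\alpha|}$ for all $\alpha$, then
\begin{equation}\label{eq-order}
g(x),\ g(X\om)\in\cA^j,\qquad g(x)-g(X\om)\in\e\cA^{j-1}.
\end{equation}

\begin{lem}\label{lem4}
Let $H_q=P\pa_X-X^3\pa_P$. Let $Y$ be the Hamilton vector field of $\frac{X^2}{8q}|v|^2-U_\e(X\om)$ in the variables $(\om,v)\in T^*S^{d-1}$, that is,
\[
Y\om=\frac{X^2}{4q}v,\qquad YL=(\nabla U_\e\wedge x)\big|_{x=X\om},\qquad YX=YP=0.
\]
Then $\cD=\pa_t+\e^{-1}H_q+Y+\e Z$, where $Z$ is a vector field in $(X,P,\om,v)$ with coefficients in $\cA^1$.
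\end{lem}

\begin{proof}
We first take $U=0$ and use the variable $\lambda=\e v$. The Hamilton vector field is then smooth and independent of $\e$. It conserves $\lambda\wedge\om$ and commutes with $O(d)$. Hence
\[
\dot X=P+O(|\lambda|^2),\quad \dot P=-X^3+O(|\lambda|^2),\quad \dot\om=g(X,P)\lambda+O(|\lambda|^2),
\]
and $\dot\lambda=O(|\lambda|^2)$. The terms of first order in $\lambda$ in the equation $\dot x=\xi$ give $Xg-X^3/2q=-X^3/4q$, so $g=X^2/4q$. The perturbation adds $-\e\nabla U_\e\cdot\pa_\xi$ to $\cD$. By \eqref{eq-order}, this changes $\cD X$, $\cD P$ and $\cD\om$ by elements of $\e\cA^1$. Finally, $\cD L-YL\in\e\cA^1$ by \eqref{eq-L} and \eqref{eq-order}.
\end{proof}

The flow of $H_q$ is periodic, with a period $\tau(q)$. We set
\[
\overline b=\int_0^1b\circ e^{\sigma\tau H_q}\,d\sigma,\qquad
\widetilde b=\tau\int_0^1\sigma\,(b-\overline b)\circ e^{\sigma\tau H_q}\,d\sigma ,
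\]
so that $H_q\widetilde b=b-\overline b$. Both operations preserve each $\cA^j$, and they commute with $O(d)$ and with the change of the four signs. The average $\overline Y$ of $Y$ is the Hamilton vector field of the pendulum
\begin{equation}\label{eq-pend}
\tfrac12\gamma(q)|v|^2-W(\om,q),\qquad \gamma=\overline{X^2}/4q>0,\qquad W=\overline{U_\e(X\om)},
\end{equation}
in which $q$ is a parameter. $W$ is even in $\om$. The orbits of $H_q$ are dilates of one another, so $q\pa_q$ acts on $U_\e$ as $\frac14x\cdot\pa_x$. Hence all derivatives of $W$ are $\lesssim1$, and they are bounded uniformly in $\e$ if $U\in S^2$.

\begin{lem}\label{lem5}
Suppose all derivatives of $\phi(t,\om,v,q)$ are $\lesssim1$, and set $\hat\phi=\phi-\e\widetilde{Y\phi}$. Then $\hat\phi-\phi\in\e\cA^2$ and
$\cD\hat\phi-(\pa_t+\overline Y)\phi\in\e\cA^1$.
\end{lem}

\begin{proof}
We have $H_q\phi=0$ and $Y\phi\in\cA^2$. Modulo $\e\cA^1$, Lemma~\ref{lem4} gives $\cD\phi=\pa_t\phi+Y\phi$ and $\cD(\e\widetilde{Y\phi})=Y\phi-\overline Y\phi$.
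\end{proof}

In the rest of this section $U$ is given by \eqref{eq-U}, and we study the flow near the $x_1$-axis. We choose the signs so that $\om_1>0$, and use the projective coordinates
\[
\theta=\om'/\om_1,\qquad \zeta=\om_1v'-v_1\om'=(L_{j1})_{j=2}^d,
\]
on the set $\cO_1=\{\frac1{32}\leq p\leq4,\ |L|\leq2,\ |\theta|\leq1\}$. We put
\[
\nu=\log^2(1/\e).
\]

\begin{lem}\label{lem6}
There are a function $k(\theta,q)$ and a symmetric matrix $K(\theta,q)$, all of whose derivatives are $\lesssim1$, and $\re^{d-1}$-valued functions $\ph_\pm$ on $\cO_1$, such that
\begin{gather}
k\asymp(|\theta|+\nu^{-2})^{-1/2},\qquad K\geq C^{-1}k,\label{eq-k}\\
\ph_\pm-(\zeta\pm k\theta)\in\e\cA^0,\qquad \cD\ph_\pm\mp K\ph_\pm\in\e\cA^0.\label{eq-phi}
\end{gather}
Moreover,
\begin{equation}\label{eq-phi2}
\cD\ph_-=-K_1\ph_-+\e R_3+\e^2R_0,
\end{equation}
where $K_1-K\in\e\cA^0$, $R_0\in\cA^0$, and $R_3$ is a cubic form in $(\theta,\zeta)$ with coefficients in $\cA^0$.
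\end{lem}

\begin{proof}
By \eqref{eq-U} we have $x_1\nabla_{x'}U-x'\pa_{x_1}U=G(x)x_1x'$, where
\[
G(x)=\kappa\bigl(|x'|^2\jap{x}^{-2}+\log^{-8}(2+|x|^2)\bigr)^{-1/2}.
\]
Hence $\overline Y\theta=A\zeta$ and $\overline Y\zeta=B\theta$, with
\[
A=\gamma(1+|\theta|^2),\qquad B=(1+|\theta|^2)^{-1}\,\overline{X^2G(X\om/\e)} .
\]
These depend only on $|\theta|$ and $q$. If $|X|\geq\e^{1/2}$, then $G(X\om/\e)\asymp(|\theta|+\nu^{-2})^{-1}$. The remaining $X$ contribute $O(\e\nu^2)$ to the average. Thus $A\asymp1$ and $B\asymp(|\theta|+\nu^{-2})^{-1}$. We define $k>0$ and $K$ by
\[
k^2=2\int_0^1\frac BA(\sigma\theta,q)\,\sigma\,d\sigma,\qquad K=A\,\pa_\theta(k\theta).
\]
Then $k^2\asymp B$. The matrix $K$ has the eigenvalue $B/k$ in the direction of $\theta$, and $Ak$ on $\theta^\perp$. This proves \eqref{eq-k}. It also gives $K(k\theta)=B\theta$, and hence
\[
\overline Y(\zeta\pm k\theta)=\pm K(\zeta\pm k\theta).
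\]
Let $\ph_+$ and $\ph_-^0$ be the functions obtained from $\zeta\pm k\theta$ by Lemma~\ref{lem5}. They satisfy \eqref{eq-phi}, with errors in $\e\cA^1$.

We improve $\ph^0_-$ by a second correction. The reflection $(x',\xi')\mapsto(-x',-\xi')$ preserves $p$, so the errors are odd in $(\theta,\zeta)$. Let $\equiv$ denote equality modulo terms of the form $\e R_3+\e^2R_0$. By Taylor's formula,
\[
\cD\ph_-^0\equiv-K\ph_-^0+\e M_+\ph_++\e M_-\ph_-^0
\]
with matrices $M_\pm(X,P)\in\cA^1$. We also have $K=k_0I+O(|\theta|^2)$, where $k_0(q)\asymp\nu$. We set
\[
\ph_-=\ph_-^0-\frac{\e}{2k_0}\overline{M_+}\,\ph_+-\e^2\widetilde{M_+}\,\ph_+ .
\]
By Lemma~\ref{lem4},
\[
\cD\Bigl(\frac{\e}{2k_0}\overline{M_+}\ph_+\Bigr)\equiv\frac\e2\overline{M_+}\ph_+,\qquad
\cD\bigl(\e^2\widetilde{M_+}\ph_+\bigr)\equiv\e(M_+-\overline{M_+})\ph_+ .
\]
Therefore
$\cD\ph_-\equiv-K\ph^0_-+\frac\e2\overline{M_+}\ph_++\e M_-\ph_-^0\equiv-(K-\e M_-)\ph_-$.
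This is \eqref{eq-phi2}, and \eqref{eq-phi} remains true.
\end{proof}

We write $|\ph|=\max(|\ph_+|,|\ph_-|)$, and introduce two scales $s\ll r$:
\[
s=\e^{2/5},\qquad r=\e^{1/3}.
\]
Our escape function is
\[
T=f(\ph_+)-f(\ph_-),\qquad f(z)=(|z|^2+s^2)^{1/2}+\frac1{2\nu}\log\Bigl(1+\frac{|z|^2}{s^2}\Bigr).
\]

\begin{lem}\label{lem7}
There is $c_1>0$ such that the following hold on $\cO_1$ for small $\e$.
\begin{enumerate}
\item[(i)] $\cD T\geq c_1$ if $|\ph|\geq s$.
\item[(ii)] $|T|\leq C\min(|\zeta|,|\theta|^{1/2})+o(1)$.
\item[(iii)] $|T|<1/\nu$ if $|\ph|\leq s$. If $|\ph_+|\leq2r$ and $|\ph_-|\geq100r$, then $T<-3/\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nabla f(z)=m(z)z$, where $m>0$ and $m(z)|z|^2\geq\frac12(|z|+\nu^{-1})$ for $|z|\geq s$. By \eqref{eq-phi},
\begin{equation}\label{eq-DT}
\cD T=\sum_\pm m(\ph_\pm)\,\ph_\pm\cdot K\ph_\pm+O(\e^{1/2}).
\end{equation}
Both terms in the sum are nonnegative. Since $k|\theta|\leq|\ph|+O(\e^{1/2})$, \eqref{eq-k} implies $k(|\ph|+\nu^{-1})\geq C^{-1}$. This proves (i). Next, $f(z)=|z|+o(1)$ on bounded sets, because $\nu^{-1}\log(1/s)\to0$. Hence $|T|\leq2\min(|\zeta|,k|\theta|)+o(1)$, which gives (ii). Finally, (iii) follows from $\log2<2$ and $\log50>3$.
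\end{proof}

\section{Quantization and the proof of Theorem 1}

We use the Weyl quantization $\Op(b)=b^W(\e x,\e^2D_x)$, so that $H=\e^{-4}\Op(p)$. Up to a unitary dilation, this is the semiclassical quantization with $h=\e^3$. Let $\cS$ be the class of symbols on $\re^{2d}$ with
\[
|\pa_{x,\xi}^\alpha b|\lesssim\e^{-7|\alpha|/5}\quad\text{for all }\alpha,
\]
uniformly in $t$ if $b$ depends on $t$. The symbol calculus and the sharp G\aa rding inequality (\cite{Zw} Chapter~4, \cite{Ho} Sections~18.5--18.6) apply with the small parameter $h\e^{-14/5}=\e^{1/5}$. Thus, for possibly matrix valued $a,b\in\cS$,
\begin{gather*}
\|\Op(b)\|\lesssim1,\qquad \Op(a)\Op(b)\in\Op(ab+\e^{1/5}\cS),\\
-\jap{\Op(b)w,w}\lesssim\e^{1/5}\|w\|^2\quad\text{if }b\geq0 .
\end{gather*}
The $j$-th term in the expansion of a product has the form $h^j\pa^ja\,\pa^jb$, and only odd $j$ occur in the commutator of scalar symbols. Modulo operators of norm $O(\e^\infty)$, the remainders are supported in the intersection of the supports.

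On bounded sets, $|\pa^\alpha p|\lesssim\e^{-(|\alpha|-4)_+}$. Hence, if $b\in\cS$ is constant outside a fixed bounded set, then
\begin{equation}\label{eq-comm}
[\pa_t+iH,\Op(b)]=\Op(\cD b+b'),\qquad b'\in\e^{4/5}\cS ,
\end{equation}
the first error term being $\e^{-4}h^3\pa^3p\,\pa^3b$. If $b\in\cA^0$ has compact support, the same count gives $b'\in\e^2\cS$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose $E$ is bounded near $(t_0,x_0,y_0)$. Since $E(-t,x,y)=\overline{E(t,x,y)}$, we may assume $t_0>0$. We take $q=1/2$ in \eqref{eq-pend}, and minimize
\[
\int_0^{t_0}\Bigl(\frac{|\dot\om|^2}{2\gamma}+W(\om)\Bigr)dt+y_0\cdot\om(0)-x_0\cdot\om(t_0)
\]
over all $H^1$-curves in $S^{d-1}$. A minimizer exists by weak lower semicontinuity. With $v=\dot\om/\gamma$ it is a trajectory of $\overline Y$. Its end points $(\om^0,v^0)$ and $(\om^1,v^1)$ satisfy the natural boundary conditions
\[
v^0=y_0-(y_0\cdot\om^0)\om^0,\qquad v^1=x_0-(x_0\cdot\om^1)\om^1 .
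\]

Let $\eta>0$ be small and $I=[t_0-\eta,t_0+\eta]$. Let $\phi(t,\om,v,q)$ solve $(\pa_t+\overline Y)\phi=0$, where $\phi(t_0)$ is even in $(\om,v)$, is supported within distance $\eta$ of the points $(\pm\om^1,\pm v^1,\frac12)$, and equals $1$ there. Since $U\in S^2$, the flow of $\overline Y$ and its derivatives are bounded uniformly in $\e$, and so are the derivatives of $\phi$. We take $\psi\in C_0^\infty(\re^d)$ with $\|\psi\|=1$, and set
\[
u(t)=e^{-itH}u_0,\qquad u_0(y)=\e^{-3d/8}\,\psi\bigl(\e^{-3/4}(y-y_0)\bigr)\,e^{iy\cdot\om^0/\e^2}.
\]
The Wigner function of $u_0$ is concentrated at $(\e y_0,\om^0)$, with widths $\e^{7/4}$ in $x$ and $\e^{5/4}$ in $\xi$. Since $|\nabla_{x,\xi}\phi|\leq C\e^{-1}$, \eqref{eq-coord} gives
\[
\jap{\Op(\phi(0))u_0,u_0}=\phi(0,\om^0,v^0,\tfrac12)+o(1)=1+o(1).
\]
By Lemma~\ref{lem5} and \eqref{eq-comm}, the time derivative of $\jap{\Op(\hat\phi(t))u(t),u(t)}$ is $o(1)$. Hence
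\begin{equation}\label{eq-mass}
\jap{\Op(\phi(t))u(t),u(t)}=1+o(1),\qquad t\in I .
\end{equation}

We now measure the flux through a neighborhood of $x_0$. On the support of $\phi(t)$, $t\in I$, we choose the signs so that $\om$ is close to $\om^1$. Let $\rho(X,P)\in\e^{-1}\cA^0$ be supported in
\[
\{P>0,\ |X/\e-x_0\cdot\om^1|\leq\eta\}
\]
and satisfy $\overline\rho=1$. Each orbit of $H_q$ spends a time $O(\e)$ in this set, so $\widetilde\rho\in\cA^0$. By Lemma~\ref{lem4},
\[
\cD(\e\phi\widetilde\rho)-\phi(\rho-1)\in\e\cA^0 .
\]
We integrate \eqref{eq-comm} over $I$, and use \eqref{eq-mass} to obtain
\[
\int_I\jap{\Op(\phi\rho)u,u}\,dt=2\eta+o(1).
\]
The symbol $\e\phi\rho$ belongs to $\cS$. By \eqref{eq-coord}, $|x/\e-x_0|\leq C\eta$ on its support. Hence, if $\psi_1\in C_0^\infty(\re^d)$ equals $1$ near the ball $\{|x-x_0|\leq C\eta\}$, then
\[
\e\lesssim\int_I\|\psi_1u(t)\|^2dt .
\]
If $\eta$ and the support of $\psi_1$ are small, the boundedness of $E$ implies that the right hand side is at most $C\|u_0\|_{L^1}^2\leq C\e^{3d/4}$. Since $d\geq2$, this is a contradiction.
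\end{proof}

\section{Proof of Theorem 2}

Let $w(t)$ be a family of functions with $\|w(t)\|\lesssim1$. We say $w=O(\e^N)$ \emph{in} a subset of $\re\times\re^{2d}$ if $\|\Op(b(t))w(t)\|\lesssim\e^N$, uniformly in $t$, for all $b\in\cS$ supported in that set. If this holds for every $N$, we call $w$ \emph{negligible} there. These properties are preserved when an operator in $\Op(\cS)$ is applied to $w$. All sets below are defined by inequalities for symbols in $\cS$, with room in the constants, so that the necessary cutoffs and partitions of unity exist in $\cS$.

\begin{lem}\label{lem8}
Let $w$ solve $(\pa_t+iH+\Op(Q))w=g$ on a bounded interval $[t_1,t_*]$, where $Q\in\cS$ is matrix valued. Let $a$ be real and constant outside a fixed bounded set, with $a,\cD a\in\cS$. Let $e\in\cS$ be real, with $\|\Op(e)w\|\lesssim\e^N$. Suppose $g=O(\e^N)$ in $\{a>0\}$, and
\[
\cD a\leq0\quad\text{on }\{0\leq a\leq1,\ |e|<1\}.
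\]
\begin{enumerate}
\item[(i)] If $Q=0$ and $w(t_1)=O(\e^N)$ in $\{a(t_1)>0\}$, then $w=O(\e^N)$ in $\{a>1\}$.
\item[(ii)] If $Q+Q^*\geq C^{-1}\nu$ on $\{a>0\}$, then $w=O(\e^N)$ in $\{a>1,\ t\geq t_2\}$ for any fixed $t_2>t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We fix $J\geq10N$ and choose nondecreasing functions $\chi_0,\dots,\chi_J$, supported in $(0,\infty)$ and equal to $1$ on $[1,\infty)$, such that $\chi_{j+1}=1$ near the support of $\chi_j$. Let $b_j=\chi_j(a)$ and $m_j(t)=\|\Op(b_j)w(t)\|$. Then
\[
(\sup|\cD b_j|)\,e^2b_j-b_j\cD b_j\geq0 .
\]
We apply the sharp G\aa rding inequality to this symbol, and in case (ii) also to $b_j^2(Q+Q^*-C^{-1}\nu)$. All errors are supported where $b_{j+1}=1$. Together with \eqref{eq-comm}, this gives
\[
\frac{d}{dt}m_j^2+(\mu-1)m_j^2\lesssim\e^{1/5}m_{j+1}^2+\e^{2N},
\]
where $\mu=0$ in case (i), and $\mu=C^{-1}\nu$ in case (ii). We start from $m_J\lesssim1$, and use Gronwall's inequality $J$ times to get $m_0\lesssim\e^N$. In case (ii) we give up a time $(t_2-t_1)/J$ at each step, after which the contribution of the initial value is $O(\e^\infty)$.
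\end{proof}

We now let $U$ be given by \eqref{eq-U}. The constant $c$ in \eqref{eq-set} will be chosen small, and the constants $C$ in the classical estimates below do not depend on it. We fix a point $(t_0,x_0,y_0)$ of \eqref{eq-set}, and may assume $t_0>0$. We take $\psi_0,\psi_1\in C_0^\infty(\re^d)$, equal to $1$ near $y_0$ and $x_0$ respectively, such that $\{t_0\}\times\mathrm{supp}\,\psi_1\times\mathrm{supp}\,\psi_0$ is contained in \eqref{eq-set}. Let $\psi\in C_0^\infty(\{\frac12<|\xi|<2\})$, and
\[
u(t)=e^{-itH}\psi_0\,\psi(\e^2D_x)u_*,\qquad 0\leq t\leq2t_0,
\]
where $\|u_*\|\leq1$ and $u_*$ may depend on $\e$. We shall prove
\begin{equation}\label{eq-goal}
\|\psi_1u(t)\|=O(\e^\infty)\quad\text{uniformly for }\tfrac34t_0\leq t\leq2t_0 .
\end{equation}

\medskip\noindent
\textbf{Step 1: Localization near the axis.}
The initial value is negligible outside
\[
\Sigma=\{x/\e\in\mathrm{supp}\,\psi_0,\ \tfrac12\leq|\xi|\leq2\}.
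\]
Lemma~\ref{lem8}(i), with $a$ a function of $p$, shows that $u$ is negligible outside $\{\frac1{16}\leq p\leq3\}$. Since $|\nabla U|\leq C\jap{x}$, \eqref{eq-L} gives $|\cD L|\leq C_0$ on $\{p\leq4\}$. Let $\ell=2C_0t_0$. By a cutoff in $L$, we split $u(0)$ into two parts, negligible in $\{|L|<3\ell\}$ and in $\{|L|>4\ell\}$ respectively. We apply Lemma~\ref{lem8}(i), taking for $a$ a truncated affine function of $|L|\pm C_0t$ multiplied by a cutoff in $p$. It shows that the two corresponding solutions are negligible in $\{|L|<\ell\}$ and in $\{|L|>6\ell\}$ respectively. We note that
\begin{equation}\label{eq-target}
|L|\leq3ct_0<\ell\quad\text{if } x/\e\in\mathrm{supp}\,\psi_1,\ p\leq4 .
\end{equation}
Thus the first solution satisfies \eqref{eq-goal}, and from now on $u$ denotes the second one.

On $\Sigma$ we write $x=\e y$. Then $L_{j1}=y_j\xi_1-y_1\xi_j$, and \eqref{eq-set} implies
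\begin{equation}\label{eq-source}
|\theta|\leq C\frac{t_0+|y'|}{|y_1|}+o(1)\leq Cc\,t_0^2\quad\text{on }\Sigma\cap\{|L|\leq5\ell\}.
\end{equation}
By Lemma~\ref{lem4}, $|\cD\om|\leq C\ell$ if $|L|\leq7\ell$. We apply Lemma~\ref{lem8}(i) once more, with $a$ built from $|\om'|-C\ell t$. If $c$ is small, it shows that $u$ is negligible outside
\[
\cO=\{\tfrac1{16}\leq p\leq3,\ |L|\leq1,\ |\theta|\leq\tfrac12\}.
\]

We fix a cutoff $\chi_*(p,L,\theta)$, supported in the interior of $\cO_1$ and equal to $1$ on a fixed neighborhood of $\cO$. Each function $a$ below is tacitly multiplied by $\chi_*$. We add to $e$ a nonnegative cutoff which equals $1$ on $\{\chi_*\neq1\}$ and is supported outside $\cO$. Then the sign of $\cD a$ needs to be checked only where $\chi_*=1$. By \eqref{eq-phi} and the formula for $\nabla f$, both $\chi_*T$ and $\cD(\chi_*T)$ belong to $\cS$.

\medskip\noindent
\textbf{Step 2: The incoming region.}
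By \eqref{eq-source} and Lemma~\ref{lem7}(ii), $u(0)$ is negligible in $\{T<-c_1t_0/8\}$ if $c$ is small. We choose a smooth function $\beta(t)\geq0$ with $\beta(0)=c_1t_0/8$, $\beta'\geq-c_1$, and $\beta=0$ for $t\geq t_0/4$. Let
\[
a=-\nu\bigl(T+\beta(t)\bigr)-1 .
\]
Where $a\geq0$ we have $T\leq-1/\nu$. Hence $|\ph|\geq s$ and $\cD a\leq0$ there, by Lemma~\ref{lem7}. Lemma~\ref{lem8}(i) now yields
\begin{equation}\label{eq-in}
u\text{ is negligible in }\{T<-2/\nu,\ t\geq t_0/4\}.
\end{equation}

\medskip\noindent
\textbf{Step 3: The gain at the equilibrium.}
Let $t_0/4\leq t_1<t_2<t_0$, and suppose that
\begin{equation}\label{eq-ind}
u=O(\e^N)\quad\text{in }\{|\ph|<300r,\ t\geq t_1\}.
\end{equation}
We shall construct $e_0\in\cS$, nonnegative and equal to $1$ on $\{|\ph|\leq s,\ \chi_*=1\}$, such that
\begin{equation}\label{eq-gain}
\|\Op(e_0)u(t)\|\lesssim\e^{N+1/30},\qquad t\geq t_2 .
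\end{equation}

We extend $\ph_-$ and $K_1$ by a cutoff which equals $1$ near the support of $\chi_*$, and set
\[
w=\Op(\ph_-)u,\qquad g=(\pa_t+iH+\Op(K_1))w .
\]
Since $\theta$ and $q$ are smooth functions of $(x,\xi)$ independent of $\e$, we have $|\pa^\alpha K_1|\lesssim\e^{1-|\alpha|}$ for $|\alpha|\geq1$ near the support of $\chi_*$. Also $|\pa^\alpha\ph_-|\lesssim\e^{-|\alpha|}$. Hence the symbol of $\Op(K_1)\Op(\ph_-)$ is $K_1\ph_-$ there, modulo $\e^2\cS$. By \eqref{eq-comm} and \eqref{eq-phi2}, $g=\Op(b)u$, where $b=\e R_3$ modulo $\e^2\cS$ on that set.

On $\{|\ph|<300r\}$ we have $|\theta|+|\zeta|\leq Cr$, and $\e r^3=\e^2$. So \eqref{eq-ind} implies that $g=O(\e^{N+2})$ there. On the same set $K_1+K_1^*\geq C^{-1}\nu$, by \eqref{eq-k}.

Let $\chi$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$, and supported in $[0,2)$. We take
\[
a=2\chi(|\ph_+|/r)\,\chi(|\ph_-|/100r).
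\]
By \eqref{eq-phi}, $\cD a\in\cS$, and $\cD|\ph_+|>0$ for $|\ph_+|\geq r$. Hence $\cD a\leq0$, except on the set where $|\ph_+|\leq2r$ and $|\ph_-|\geq100r$. On that set $T<-3/\nu$, and $w$ is negligible near it by \eqref{eq-in}. Lemma~\ref{lem8}(ii) therefore gives
\begin{equation}\label{eq-w}
w=O(\e^{N+2})\quad\text{in }\{|\ph|<r,\ t\geq t_2\}.
\end{equation}

Thus $u$ is almost annihilated by $\Op(\ph_-)$. By the uncertainty principle, it cannot also be concentrated in $\theta$. To make this precise, we set
\begin{gather*}
\chi_r=\chi_*\,\chi(4|\ph_+|/r)\,\chi(4|\ph_-|/r),\qquad e_0=\chi_r\,\chi(|\theta_2|/s),\\
b_0=\chi_r^2\int_0^{\theta_2/s}\chi(|\sigma|)^2d\sigma ,
\end{gather*}
where the components of $\theta$, $\zeta$ and $\ph_\pm$ are indexed by $2,\dots,d$. If $|\ph|\leq s$, then $|\theta|\leq s$ by \eqref{eq-k}, so $e_0$ equals $1$ on the required set.

The function $\e\zeta_2$ generates the rotation of the $(x_1,x_2)$-plane. Hence
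\[
\{\zeta_2,\theta_2\}=\pm\e^{-1}(1+\theta_2^2).
\]
The brackets $\{\zeta_i,\zeta_j\}$ are components of $\e^{-1}L$, and $\ph_\pm-\zeta$ has its $(x,\xi)$-gradient in $\cA^0$. It follows that
\[
\{\ph_{-,2},\theta_2\}-\{\zeta_2,\theta_2\}\in\cA^0,\qquad \{\ph_{-,2},\chi_r\}\in(\e r)^{-1}\cS .
\]
The third order term in the commutator of $\Op(\ph_{-,2})$ and $\Op(b_0)$ belongs to $h^3\e^{-3}\e^{-21/5}\cS=\e^{9/5}\cS$. Since $h=\e^3$ and $s/r=\e^{1/15}$, we obtain
\[
\pm\frac{is}{\e^2}\bigl[\Op(\ph_{-,2}),\Op(b_0)\bigr]=\Op(e_0)^2+\Op(b_1),\qquad b_1\in\e^{1/15}\cS ,
\]
modulo $O(\e^\infty)$, with $b_1$ supported in $\{|\ph|\leq r/2\}$. We take the expectation in $u(t)$. By \eqref{eq-ind} and \eqref{eq-w},
\[
\|\Op(e_0)u\|^2\leq\frac{2s}{\e^2}\bigl|\jap{\Op(b_0)w_2,u}\bigr|+\bigl|\jap{\Op(b_1)u,u}\bigr|+O(\e^\infty)
\lesssim(s+\e^{1/15})\,\e^{2N}.
\]
This proves \eqref{eq-gain}.

\medskip\noindent
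\textbf{Step 4: Iteration.}
Under the hypothesis \eqref{eq-ind}, we apply Lemma~\ref{lem8}(i) on $[t_2,2t_0]$, with $e=e_0$ and
\[
a=\nu\bigl(c_1(t-t_2)-T\bigr)-2 .
\]
The condition at $t=t_2$ holds by \eqref{eq-in}. Where $e_0<1$ we have $|\ph|>s$, and hence $\cD a\leq0$ by Lemma~\ref{lem7}(i). Thus
\begin{equation}\label{eq-out}
u=O(\e^{N+1/30})\quad\text{in }\{T<c_1(t-t_2)-3/\nu,\ t\geq t_2\}.
\end{equation}
On $\{|\ph|<300r\}$ we have $T=o(1)$. So \eqref{eq-out} implies \eqref{eq-ind} with $N+1/30$ in place of $N$, and with any fixed time greater than $t_2$ in place of $t_1$.

Now \eqref{eq-ind} is trivial for $N=0$ and $t_1=t_0/4$, and the time given up at each step is as small as we wish. We may therefore repeat the argument any number of times while keeping $t_2\leq t_0/2$. We conclude that $u$ is negligible in
\[
\{T<c_1t_0/5,\ t\geq\tfrac34t_0\}.
\]
If $x/\e\in\mathrm{supp}\,\psi_1$, then $|T|\leq Cct_0+o(1)$ on $\cO_1$, by \eqref{eq-target} and Lemma~\ref{lem7}(ii). This is less than $c_1t_0/6$ if $c$ is small. Since $u$ is negligible outside $\cO$, \eqref{eq-goal} follows.

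\medskip\noindent
\textbf{Step 5: Smoothness of the kernel.}
We return to the original solution $u$. Since $\psi_0$ has compact support,
\[
\|H^ju(t)\|=\|H^ju(0)\|\leq C_j\e^{-4j}.
\]
By interior elliptic regularity and interpolation with \eqref{eq-goal}, every Sobolev norm of $\psi_1u(t)$ is $O(\e^\infty)$. By the equation, the same holds for the time derivatives after shrinking $\psi_1$. The family $u_*$ was arbitrary, so these are bounds on the operators $\psi_1e^{-itH}\psi_0\psi(\e^2D_x)$.

We sum them over a dyadic decomposition $\e^2=2^{-n}$ of the frequencies. The low frequency part is smoothing, by the same elliptic estimate. Hence $\psi_1e^{-itH}\psi_0$ maps $H^{-j}(\re^d)$ boundedly into $C^j([\frac34t_0,2t_0];H^j(\re^d))$ for every $j$. Its kernel is therefore smooth, and Theorem~\ref{thm2} is proved. \qed

\end{document}
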